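\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{problem1}{Problem 1}
\newtheorem*{problem2}{Problem 2}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ka}{\kappa}

\title{Every New Subset of $\omega_1$ Can Create a Kurepa Tree}
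\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From an inaccessible cardinal we construct a model of \textsf{GCH} which has no Kurepa tree, while every outer model with the same $\omega_1$ and $\omega_2$ and a new subset of $\omega_1$ has one. In particular, a single Cohen real can create a Kurepa tree, and consistently every atomless c.c.c.\ forcing does so. A prescribed free Suslin tree can be made to remain Suslin and to have $\omega_2$ almost disjoint automorphisms in the same model. This strengthens a theorem of Krueger and Stejskalov\'a and answers a question of Honzik, Lambie-Hanson, and Stejskalov\'a.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Kurepa tree} is an $\omega_1$-tree with at least $\omega_2$ cofinal branches. Silver \cite{silver} showed that no such tree exists once an inaccessible cardinal has been L\'evy collapsed to $\omega_2$, and by a result of Solovay the inaccessible cardinal is needed. This article is about how easily Kurepa trees can reappear.

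Stewart \cite{stewart} added a Kurepa tree by countably closed forcing, and Jensen and Veli\v{c}kovi\'c did so by c.c.c.\ forcing under $\Box_{\omega_1}$ (see \cite{boban}). These posets have size at least $\omega_2$. A Suslin tree, by contrast, is added by one Cohen real \cite{shelahcohen}. Jin and Shelah \cite{JS} therefore asked whether a small forcing can create a Kurepa tree. They proved that over Silver's model no Axiom A forcing of size at most $\omega_1$ does so. They also built a model of \textsf{CH} without Kurepa trees in which forcing with a certain distributive Aronszajn tree creates one.

Krueger and Stejskalov\'a \cite{KS} obtained a c.c.c.\ example. Given an inaccessible cardinal and a free Suslin tree $T$, their main theorem produces a model without Kurepa trees in which $T$ is Suslin and has $\omega_2$ almost disjoint automorphisms. Forcing with $T$ then turns $T$ into a Kurepa tree. Lambie-Hanson and Stejskalov\'a \cite{LS} have since obtained such a Suslin tree in models of $\neg\textsf{CH}$ without weak Kurepa trees, and even together with the guessing model property.

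In each of these constructions, the forcing which creates the Kurepa tree is one particular tree prepared along with the model. For the familiar small forcings the known results point the other way. Besides the theorem of Jin and Shelah, no $\sigma$-centered forcing adds a Kurepa tree over a model without weak Kurepa trees (\cite{LS}, extending \cite{HLS}). The most basic case was left open.

\begin{problem1}[Honzik, Lambie-Hanson, and Stejskalov\'a {\cite[Section 1]{HLS}}]
Is there a model without Kurepa trees over which adding a single Cohen real adds a Kurepa tree?
\end{problem1}

There is one evident obstruction to creating a Kurepa tree. An extension which preserves $\omega_1$ and has no new subsets of $\omega_1$ has neither new $\omega_1$-trees, up to isomorphism, nor new branches. This suggests the strongest form of the question.

\begin{problem2}
Is there a model without Kurepa trees over which, for extensions preserving $\omega_1$ and $\omega_2$, this is the only obstruction?
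\end{problem2}

We answer both problems positively, under the hypotheses of the main theorem of \cite{KS} and keeping its conclusions.

\begin{maintheorem*}
Let $\ka$ be inaccessible and let $T$ be a normal infinitely splitting free Suslin tree. Then there is a generic extension $V^*$ with the same $\omega_1$ such that:
\begin{enumerate}
\item in $V^*$, $\ka=\omega_2=2^{\omega_1}$ and $\Diamond$ holds, and \textsf{GCH} holds if it holds from $\ka$ onwards in the ground model;\footnote{This proviso is implicit in \cite{KS}, whose forcing also has size $\ka$.}
\item in $V^*$, $T$ is Suslin and has $\omega_2$ pairwise almost disjoint automorphisms;
\item $V^*$ has no Kurepa tree;
\item an outer model of $V^*$ with the same $\omega_1$ and $\omega_2$ has a Kurepa tree if and only if it contains a subset of $\omega_1$ which is not in $V^*$.
\end{enumerate}
\end{maintheorem*}

The tree $T$, and the results of \cite{KS} about it, are needed only for (2); see Remark \ref{without T}.

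\begin{corollary*}
Relative to an inaccessible cardinal, it is consistent with $\textsf{GCH}+\Diamond$ that there is no Kurepa tree, while a Kurepa tree is added by every atomless c.c.c.\ forcing and by every atomless $\omega_1$-preserving forcing of size at most $\omega_1$.
\end{corollary*}

Thus a Kurepa tree is created by Cohen, random, and Sacks forcing, by $\add(\omega_1,1)$, and by every normal Suslin tree, free or not. Clause (4) is optimal in two further respects. The preservation of $\omega_2$ cannot be dropped, since one could L\'evy collapse a second inaccessible cardinal. And by the preservation theorem of \cite{LS} quoted above, (3) cannot be strengthened to the absence of weak Kurepa trees.

Let us describe the proof. The model $V^*$ contains $\omega_2$ many objects $C^\alpha$, called markings, each of which turns any $x\in 2^{\omega_1}$ into a set $C^\alpha(x)\subseteq\omega_1$ in a Borel way. For fixed $x$, these sets are almost disjoint and have only countably many traces on each countable ordinal. So they yield a Kurepa tree if they are all unbounded. The forcing which adds $C^\alpha$ makes $C^\alpha(x)$ bounded for the points $x$ available at stage $\alpha$, and unbounded for every point of every $\omega_1$-preserving outer model which is not one of these. The main task is to show that $V^*$ itself has no Kurepa tree. The forcing factors as a product over each clopen partition of $2^{\omega_1}$. Using compactness, we attach to each new set a \emph{critical point}, and show that the new set can still be varied after the generic has been frozen outside a neighborhood of that point (Sections \ref{local} and \ref{perfect}).

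Several ingredients come from earlier work. Forcing a name for a Kurepa tree together with $\ka$ many names for its branches is the approach of Jin and Shelah \cite{JS}. Our catalogues are modelled on Jensen's $\Diamond^+$-sequences. Ruling out a new branch by means of a perfect set of conditions is Silver's method, and in \cite{KS} it is carried out with master conditions that share an initial part, as it is here. Proposition \ref{limit} is a version, for our iteration, of Shelah's theorem on not adding branches at limit stages \cite{shelahbook}.

\bigskip

\emph{Background and preliminaries:}
Our terminology for trees is that of \cite{KS}. In particular, a Suslin tree is \emph{free} if the level-wise product of the cones above any finitely many distinct nodes of one level is Suslin. Two automorphisms are \emph{almost disjoint} if they agree on only countably many nodes. Countably closed forcing preserves Suslin trees, hence also free ones, and adds no cofinal branches to $\omega_1$-trees.

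We identify subsets of an ordinal with their characteristic functions, and give $2^\delta$ and $\mathcal P(\delta)$ the product topology. An \emph{outer model} of $V$ is a transitive model of \textsf{ZFC} which includes $V$ and has the same ordinals. The reader may think of generic extensions.

A \emph{suitable model} is a countable $N\prec H(\chi)$, for a large regular $\chi$, which contains the objects under discussion. An \emph{$N$-generic filter} on a poset $\R\in N$ is a filter $g$ on $\R\cap N$ meeting every dense subset of $\R$ in $N$. If one such filter is included in another, they are equal. For a name $\dot z\in N$ for a subset of $\omega_1$, let $\dot z[g]$ be the set of $\zeta\in N\cap\omega_1$ which some member of $g$ forces into $\dot z$.

A \emph{projection} is an order preserving surjection $\pi:\R\to\R'$ such that whenever $s\le\pi(r)$, there is $r'\le r$ with $\pi(r')=s$. If $g$ is a generic or $N$-generic filter on $\R$, then $\pi g$ denotes the generic or $N$-generic filter generated by $\pi[g]$.

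\section{Markings and Kurepa Trees in Outer Models}

We first isolate a combinatorial statement which implies clause (4) of the Main Theorem.

\begin{definition}[Markings]
A \emph{marking} is a sequence $C=\langle C_\xi:\xi<\omega_1\rangle$ in which each $C_\xi$ is a Borel subset of $2^\xi$. Its \emph{support} is $\{\xi:C_\xi\neq\emptyset\}$. For $\delta\le\omega_1$ and $x\in 2^\delta$, let
$$C(x)=\{\xi<\delta: x\res\xi\in C_\xi\}.$$
\end{definition}

Note that $C(x\res\gamma)=C(x)\cap\gamma$. For countable $\delta$, the map $s\mapsto C(s)$ is a Borel function from $2^\delta$ to $\mathcal P(\delta)$, which we denote by $C[\delta]$.

\begin{definition}[Covering]
Let $\delta<\omega_1$ be a limit ordinal. A set $\B$ of Borel functions from $2^\delta$ to $\mathcal P(\delta)$ \emph{covers $C$ at $\delta$} if for every $s\in 2^\delta$, either $C(s)$ is bounded in $\delta$ or $C(s)=a(s)$ for some $a\in\B$.

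A \emph{catalogue} is a sequence $\A=\langle\A_\delta:\delta<\omega_1\rangle$ in which each $\A_\delta$ is a countable set of Borel functions from $2^\delta$ to $\mathcal P(\delta)$. A marking is \emph{$\A$-covered} if $\A_\delta$ covers it at $\delta$ for every limit $\delta<\omega_1$.
\end{definition}

The function $a$ is allowed to depend on $s$.

\begin{definition}[Sensitivity]\label{sensitive}
A marking $C$ is \emph{sensitive} if there are countable sets $E_\gamma\subseteq 2^{\omega_1}$, for $\gamma<\omega_1$, such that:
\begin{enumerate}
\item if $\gamma<\xi$, $y\in E_\xi$, and $C(y)\cap\xi\subseteq\gamma$, then $y\in E_\gamma$;
\item for uncountably many $\xi$, $C_\xi=2^\xi\setminus\{y\res\xi:y\in E_\xi\}$.
\end{enumerate}
\end{definition}

\begin{proposition}[Kurepa Trees in Outer Models]\label{outer}
Suppose that $\A$ is a catalogue and that $C^\alpha$, for $\alpha<\omega_2$, are sensitive $\A$-covered markings whose supports have pairwise countable intersections. Then there is a Kurepa tree in every outer model $W$ which has the same $\omega_1$ and $\omega_2$ as $V$ and contains some $x\in 2^{\omega_1}\setminus V$.
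\end{proposition}

\begin{proof}
Fix codes in $V$ for the Borel sets and functions involved, and reinterpret them in $W$. Covering at $\delta$ is a $\Pi^1_1$ statement about countably many codes, and so are the equation in Definition \ref{sensitive}(2) and the statement $C^\alpha_\xi=\emptyset$. All of these therefore remain true in $W$. Also $C^\alpha(y)$ is unchanged for $y\in V$. Work in $W$.

We claim that each $C^\alpha(x)$ is unbounded in $\omega_1$. Write $C=C^\alpha$, let the sets $E_\gamma$ witness sensitivity, and suppose that $C(x)\subseteq\gamma<\omega_1$. As $x\notin V$ and $E_\gamma$ is countable, we can choose $\xi>\gamma$ as in Definition \ref{sensitive}(2) such that $x\res\xi\ne y\res\xi$ for all $y\in E_\gamma$. Since $\xi\notin C(x)$, there is $y\in E_\xi$ with $y\res\xi=x\res\xi$. Then $C(y)\cap\xi=C(x)\cap\xi\subseteq\gamma$. So $y\in E_\gamma$, contrary to the choice of $\xi$.

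Since $C^\alpha(x)$ is included in the support of $C^\alpha$, the sets $C^\alpha(x)$ are pairwise distinct.

Now fix $\delta<\omega_1$. If $C^\alpha(x)\cap\delta$ is infinite, let $\gamma\le\delta$ be its largest limit point. Then $C^\alpha(x)\cap\delta$ is the union of a finite set and $a(x\res\gamma)$ for some $a\in\A_\gamma$. Hence $\{C^\alpha(x)\cap\delta:\alpha<\omega_2\}$ is countable. The proper initial segments of the characteristic functions of the sets $C^\alpha(x)$ thus form a Kurepa tree.
\end{proof}

\section{The Marking Forcing and Its Basic Properties}

In Sections \ref{basic}--\ref{perfect} we fix a catalogue $\A$, an uncountable set $Z\subseteq\omega_1$, and a non-empty set $X\subseteq 2^{\omega_1}$.\label{basic}

\begin{definition}[Marking Forcing]
A condition in $\q=\q(\A,Z,X)$ is a triple $q=(\h(q),C^q,E^q)$ such that:
\begin{enumerate}
\item $\h(q)<\omega_1$;
\item $C^q$ is an $\A$-covered marking with support included in $Z\cap\h(q)$;
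\item $E^q$ is a countable subset of $X$, and $C^q(y)\neq\emptyset$ for all $y\in E^q$.
\end{enumerate}
For $\gamma\le\h(q)$, let $q\res\gamma$ be the condition of height $\gamma$ obtained by replacing $C^q_\xi$ with $\emptyset$ for all $\xi\ge\gamma$, and replacing $E^q$ with $\{y\in E^q:C^q(y)\subseteq\gamma\}$. Let $q\le p$ if $\h(q)\ge\h(p)$ and $q\res\h(p)=p$.
\end{definition}

So $\q$ is a tree, turned upside down. If $q\le p$ and $y\in E^p$, then $C^q(y)=C^p(y)$. That is, $p$ promises that $y$ will receive no more marks. For $\delta\ge\h(q)$, the triple $(\delta,C^q,E^q)$ is a condition below $q$, which we call a \emph{trivial extension} of $q$.

For a countable chain $h\subseteq\q$, define $C^h_\xi=\bigcup_{q\in h}C^q_\xi$ and $E^h=\bigcup_{q\in h}E^q$.

\begin{lemma}[Unions]\label{unions}
Let $h\subseteq\q$ be a non-empty countable chain and let $\delta=\sup\{\h(q):q\in h\}$. If the supremum is attained, or if $\A_\delta$ covers $C^h$ at $\delta$, then $(\delta,C^h,E^h)$ is a lower bound of $h$.
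\end{lemma}

\begin{proof}
If the supremum is attained, the triple is the strongest member of $h$. Otherwise, $C^h$ is covered at limit ordinals below $\delta$ because the members of $h$ are conditions, at $\delta$ by assumption, and above $\delta$ vacuously. If $y\in E^q$ and $q\in h$, then $C^h(y)=C^q(y)$. It follows that the triple is a condition whose restriction to $\h(q)$ is $q$ for each $q\in h$.
\end{proof}

\begin{lemma}[Extension]\label{extension}
Let $q\in\q$ and $y\in X$. For all large enough $\xi\in Z$ there is $r\le q$ of height $\xi+1$ such that $y\in E^r$ and
$$C^r_\xi=2^\xi\setminus\{w\res\xi:w\in E^{r\res\xi}\}.$$
\end{lemma}

\begin{proof}
Let $\xi\in Z\setminus\h(q)$ be so large that $y\res\xi\ne w\res\xi$ for all $w\in E^q\setminus\{y\}$. Let $C^r$ agree with $C^q$ except that $C^r_\xi=2^\xi\setminus\{w\res\xi:w\in E^q\}$, and let $E^r=E^q\cup\{y\}$. Changing one entry of a marking does not affect covering at ordinals up to $\xi$, and covering above $\xi$ is vacuous. The members of $E^q$ receive no new mark, and if $y\notin E^q$ then $\xi\in C^r(y)$. So $r$ is a condition, and $r\res\xi$ is a trivial extension of $q$.
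\end{proof}

\section{Local Parts and Critical Points}\label{local}

A clopen set $U\subseteq 2^{\omega_1}$ depends on finitely many coordinates. Let $\ell(U)$ be the least ordinal above all of them. We use the same letter for the corresponding subset of $2^\xi$ when $\xi\ge\ell(U)$, and for its reinterpretation in a generic extension. In this section $\omega_1$ always means $\omega_1^V$.

\begin{definition}[Local Parts]
For $q\in\q$ and a clopen set $U$, let
$$q|U=\bigl(\h(q),\ \langle C^q(y):y\in U\rangle,\ E^q\cap U\bigr).$$
Let $\q|U=\{q|U:q\in\q\}$, ordered by letting $q'|U\le q|U$ if $\h(q')\ge\h(q)$ and $(q'\res\h(q))|U=q|U$.
\end{definition}

The order is well defined, because $(q'\res\gamma)|U$ can be computed from $q'|U$.

\begin{lemma}[Gluing]\label{gluing}
Suppose that $p|U=p'|U$ and $\h(p)\ge\ell(U)$. If $q\le p$ and $q'\le p'$ have the same height, then there is $r\le p'$ such that $r|U=q|U$ and $r|U^c=q'|U^c$.
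\end{lemma}

\begin{proof}
Let $\delta=\h(p)$. Put $C^r_\xi=C^{p'}_\xi$ for $\xi<\delta$, and
$$C^r_\xi=(C^q_\xi\cap U)\cup(C^{q'}_\xi\setminus U)\ \text{ for }\xi\ge\delta,\qquad E^r=(E^q\cap U)\cup(E^{q'}\setminus U).$$
Then $C^r(y)=C^q(y)$ for $y\in U$, and $C^r(y)=C^{q'}(y)$ for $y\notin U$. Covering is checked one point at a time, so $r=(\h(q),C^r,E^r)$ is a condition. Finally, $E^{r\res\delta}=(E^p\cap U)\cup(E^{p'}\setminus U)=E^{p'}$, so $r\le p'$.
\end{proof}

Taking $q'$ to be a trivial extension, we see that $q\mapsto q|U$ is a projection when restricted to the conditions of height at least $\ell(U)$. So if $G$ is generic on $\q$, then $G|U=\{q|U:q\in G\}$ is generic on $\q|U$. Write
$$V_U=V[G|U].$$
Then $V_\emptyset=V$ and $V_{2^{\omega_1}}=V[G]$. If $U'\subseteq U$, then $G|U'$ is computed from $G|U$, uniformly in $U'$, and so $V_{U'}\subseteq V_U$.

\begin{lemma}[Intersection]\label{intersection}
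A set of ordinals which belongs to both $V_U$ and $V_{U'}$ belongs to $V_{U\cap U'}$.
\end{lemma}

\begin{proof}
Let $U_0=U\cap U'$, $U_1=U\setminus U'$, $U_2=U'\setminus U$, and $U_3=(U\cup U')^c$. Fix $p\in G$ of height at least $\ell(U)$ and $\ell(U')$. A condition is determined by its four local parts. By Lemma \ref{gluing} (Gluing), $q\mapsto\langle q|U_i:i<4\rangle$ is an isomorphism of the cone below $p$ onto the set of tuples below $\langle p|U_i:i<4\rangle$ whose entries have equal height. Trivial extensions show that this set is dense in the product below that tuple. Hence the filters $G|U_i$ are mutually generic. Since $V_U=V_{U_0}[G|U_1]$ and $V_{U'}=V_{U_0}[G|U_2]$, the conclusion follows from the product lemma.
\end{proof}

\begin{proposition}[Critical Points]\label{critical}
Let $G$ be generic on $\q$, and let $b\in V[G]\setminus V$ be a subset of $\omega_1$. Then there is $y\in 2^{\omega_1}\cap V[G]$ such that for every clopen set $U$ with $y\notin U$:
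\begin{enumerate}
\item $b\notin V_U$;
\item if $y\notin V$, then $y\notin V_U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $V[G]$. For $z\subseteq\omega_1$, let $\Phi(z)$ be the set of clopen $U$ with $z\in V_U$. By Lemma \ref{intersection} (Intersection), $\Phi(z)$ is a filter on the clopen algebra, and it is proper if $z\notin V$.

If $z\in V_U$, then $\Phi(z)=\{U':z\in V_{U\cap U'}\}$. The sets $\mathcal P(\omega_1)\cap V_{U\cap U'}$ are obtained uniformly from $G|U$ by evaluating names in $V$. Therefore:
\begin{itemize}
\item[$(*)$] the restriction of $\Phi$ to $\mathcal P(\omega_1)\cap V_U$ is a member of $V_U$.
\end{itemize}

For a proper filter $\F$ of clopen sets, let $y(\F)$ be the lexicographically least point of $\bigcap\F$. Explicitly, its value at $\xi$ is the least $j<2$ such that every member of $\F$ has a point extending $(y(\F)\res\xi)^\frown j$. Since clopen sets depend on finitely many coordinates, this recursion is absolute.

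Define $\F_0=\Phi(b)$. Given $\F_i$, stop if $y(\F_i)\in V$, and otherwise let $\F_{i+1}=\Phi(y(\F_i))$. Take unions at limit ordinals. We show by induction that the $\F_i$ are proper filters which increase with $i$, and that
\begin{itemize}
\item[$(**)$] $\F_i\in V_U$ for every $U\in\F_i$.
\end{itemize}
When $i$ is zero or a successor, $\F_i=\Phi(z)$ for some $z\notin V$, and $(**)$ follows from $(*)$. If $(**)$ holds for $i$, then $y(\F_i)\in V_U$ for all $U\in\F_i$, which says that $\F_i\subseteq\F_{i+1}$. Let $i$ be a limit ordinal and $U\in\F_i$. Choose $j<i$ with $U\in\F_j$. Then $\F_j\in V_U$, so by $(*)$ the recursion from $j$ to $i$ can be carried out inside $V_U$. Hence $\F_i\in V_U$.

The filters cannot increase strictly forever. So for some $i$, letting $y=y(\F_i)$, either $y\in V$ or $\F_i=\Phi(y)$. The point $y$ lies in every member of $\F_i\supseteq\Phi(b)$. This gives (1) and (2).
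\end{proof}

\section{Constructing Perfect Sets of Generic Filters}\label{perfect}

The next lemma is a general fact about projections. It is used both here and at limit stages of the iteration.

\begin{lemma}[Variation]\label{variation}
Let $\pi:\R\to\R'$ be a projection. Suppose that $r\in\R$ forces that $\dot z_0,\dots,\dot z_m$ are subsets of $\omega_1^V$, none of which is in $V[\pi\dot G]$. Let $N$ be suitable and let $g$ be an $N$-generic filter on $\R$ containing $r$. Then there is an $N$-generic filter $g'$ containing $r$ such that $\pi g'=\pi g$ and $\dot z_i[g']\neq\dot z_i[g]$ for all $i\le m$.
\end{lemma}

\begin{proof}
Let $R=\{r'\in\R\cap N:r'\le r,\ \pi(r')\in\pi g\}$. Consider $r'\in R$. If $D\in N$ is dense, then the projections of the members of $D$ below $r'$ are dense below $\pi(r')$. So $r'$ has an extension in $R\cap D$.

Next fix $i\le m$. Let $D'$ be the set of $s\in\R'$ for which there are $r^0,r^1\le r'$ and $\zeta$ with $\pi(r^0)=\pi(r^1)=s$, $r^0\Vdash\zeta\in\dot z_i$, and $r^1\Vdash\zeta\notin\dot z_i$. We claim that $D'$ is dense below $\pi(r')$. If not, there is $r''\le r'$ such that $\pi(r'')$ has no extension in $D'$. Let $G$ be generic with $r''\in G$. Two conditions below $r''$ with projections in $\pi G$ can be extended to have the same projection, so they do not decide any statement $\zeta\in\dot z_i$ in opposite ways. Hence
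$$\dot z_i^G=\{\zeta:\exists r^0\le r''\ (\pi(r^0)\in\pi G\text{ and }r^0\Vdash\zeta\in\dot z_i)\}\in V[\pi G],$$
a contradiction. So $\pi g$ meets $D'$, and we can take the witnesses $r^0$, $r^1$, and $\zeta$ in $N$. Both conditions are in $R$, and one of them disagrees with $\dot z_i[g]$ at $\zeta$.

We can therefore build a descending sequence in $R$ which starts with $r$, disagrees with each $\dot z_i[g]$, and meets every dense set in $N$. Let $g'$ be the filter it generates. Then $\pi g'\subseteq\pi g$, so these filters are equal.
\end{proof}

\begin{proposition}[Perfect Sets of Generic Filters]\label{perfect prop}
Assume that $X=2^{\omega_1}$. Suppose that $p\in\q$ forces that $\dot b$ is a subset of $\omega_1^V$ which is not in $V$. Let $N$ be suitable and $\delta=N\cap\omega_1$. Then there are $N$-generic filters $h_f$ containing $p$, for $f\in 2^\omega$, such that:
\begin{enumerate}
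\item the sets $\dot b[h_f]$ are pairwise distinct;
\item a single countable set $\B$ covers every $C^{h_f}$ at $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a name $\dot y\in N$ which $p$ forces to satisfy Proposition \ref{critical} (Critical Points) for $\dot b$. After extending $p$ within $N$, we are in one of two cases.

\underline{Case 1:} For some $y\in N$, $p\Vdash\dot y=\check y$. Since $y\in X$, by Lemma \ref{extension} (Extension) we may assume that $y\in E^p$.

\underline{Case 2:} $p\Vdash\dot y\notin V$.

Enumerate $\delta$ as $\langle\xi_n:n<\omega\rangle$, and the dense open subsets of $\q$ in $N$ as $\langle D_n:n<\omega\rangle$. For $t\in 2^{<\omega}$ we define an $N$-generic filter $h_t$, a condition $q_t\in h_t$, and a clopen set $U_t$. Writing $n=|t|$, we require:
\begin{itemize}
\item[(a)] $q_t\le p$, $q_t\in D_n$, and $q_{t^\frown j}\le q_t$ for $j<2$;
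\item[(b)] for all $i\le n$, $\h(q_t)>\xi_i$ and $q_t$ decides $\dot y(\xi_i)$;
\item[(c)] $U_t$ is the set of points which differ from the decided value at some $\xi_i$ with $i\le n$;
\item[(d)] $C^{h_{t^\frown j}}(s)=C^{h_t}(s)$ for all $j<2$ and all $s\in 2^\delta$ which lie in $U_t$;
\item[(e)] for some $\zeta<\delta$, $q_{t^\frown0}$ and $q_{t^\frown1}$ decide $\zeta\in\dot b$ in opposite ways, and in Case 2 they also give different values to $\dot y(\zeta')$ for some $\zeta'<\delta$.
\end{itemize}
Start with any $N$-generic filter $h_\emptyset$ containing $p$, and a strong enough $q_\emptyset\in h_\emptyset$. Suppose that $h_t$ and $q_t$ are given. Then $\h(q_t)\ge\ell(U_t)$ and $q_t\Vdash\dot y\notin U_t$. So $q_t$ forces that $\dot b\notin V_{U_t}$, and in Case 2 that $\dot y\notin V_{U_t}$. Apply Lemma \ref{variation} (Variation) to the projection $q\mapsto q|U_t$, the condition $q_t$, and the filter $h_t$, using the name $\dot b$, and in Case 2 also $\dot y$. Call the resulting filter $h_{t^\frown1}$, and let $h_{t^\frown0}=h_t$. The two filters have the same local parts on $U_t$, which gives (d). Now choose $q_{t^\frown j}\in h_{t^\frown j}$ strong enough for (a), (b), and (e).

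For $f\in 2^\omega$, let $h_f$ be generated by $\{q_{f\res n}:n<\omega\}$. It is $N$-generic by (a), and (1) holds by (e). Let $s_f=\dot y[h_f]\in 2^\delta$. By (b),
\begin{equation}\label{stable}
C^{h_f}_{\xi_i}=C^{h_{f\res m}}_{\xi_i}\quad\text{whenever }i\le m.
\end{equation}
Suppose that $s\in 2^\delta$ and $s\ne s_f$. The sets $U_{f\res n}$ increase with $n$, and $s\in U_{f\res n}$ for some $n$. By (d), $C^{h_{f\res m}}(s)=C^{h_{f\res n}}(s)$ for all $m\ge n$. So $C^{h_f}(s)=C^{h_{f\res n}}(s)$ by (\ref{stable}). Thus the countable set
$$\B_0=\{C^{h_t}[\delta]:t\in 2^{<\omega}\}$$
meets the covering requirement for $C^{h_f}$ at every point other than $s_f$.

In Case 1, $s_f=y\res\delta$ and $y\in E^p$. So $C^{h_f}(s_f)=C^p(y)$ is bounded in $\delta$, and $\B=\B_0$ works.

In Case 2, the map $f\mapsto s_f$ is continuous by (b) and injective by (e). It is therefore a homeomorphism onto a compact subset of $2^\delta$. Define $a(s_f)=C^{h_f}(s_f)$ for all $f$, and $a(s)=\emptyset$ for all other $s$. By (\ref{stable}), each set $C^{h_f}_\xi$ depends on only finitely many values of $f$. Hence $(f,s)\mapsto C^{h_f}(s)$ is Borel, and so is $a$. Now $\B=\B_0\cup\{a\}$ works.
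\end{proof}

\section{Iterating the Marking Forcing}

We now add a generic catalogue, followed by a sequence of markings. The iteration has two parameters for each stage $\alpha$: an uncountable set $Z_\alpha\subseteq\omega_1$, and a non-empty set $\mathcal N_\alpha$ of $\p_\alpha$-names for elements of $2^{\omega_1}$. Let $\dot\A$ name the generic catalogue, let $\dot X_\alpha$ name the set of values of the names in $\mathcal N_\alpha$, and let $\dot\q_\alpha$ be a $\p_\alpha$-name for $\q(\dot\A,Z_\alpha,\dot X_\alpha)$. The following definition and the two lemmas after it form a simultaneous induction on $\lambda$.

\begin{definition}[The Iteration]\label{iteration}
A condition $p\in\p_\lambda$ consists of:
\begin{enumerate}
\item an ordinal $\h(p)<\omega_1$, and an initial segment $\A^p=\langle\A^p_\xi:\xi\le\h(p)\rangle$ of a catalogue;
\item a countable set $\dom(p)\subseteq\lambda$;
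\item for each $\alpha\in\dom(p)$, a marking $C^{p,\alpha}$ and a countable set $E^{p,\alpha}\subseteq\mathcal N_\alpha$.
\end{enumerate}
Let $p\res\alpha$ be the result of deleting the coordinates $\ge\alpha$, keeping $\h(p)$ and $\A^p$. Let $\dot p_\alpha$ name the triple consisting of $\h(p)$, $C^{p,\alpha}$, and the set of values of the names in $E^{p,\alpha}$. We require, for all $\alpha\in\dom(p)$, that $p\res\alpha\in\p_\alpha$ and $p\res\alpha\Vdash\dot p_\alpha\in\dot\q_\alpha$.

Let $q\le p$ if $\A^q\supseteq\A^p$, $\dom(q)\supseteq\dom(p)$, and $q\res\alpha\Vdash\dot q_\alpha\le\dot p_\alpha$ for all $\alpha\in\dom(p)$.
\end{definition}

Using trivial extensions, we can raise the height of any condition by lengthening $\A^p$ arbitrarily. We can also add a new coordinate carrying the empty marking. If $\beta\le\lambda$ and $r\le p\res\beta$ in $\p_\beta$, then appending to $r$ the coordinates of $p$ from $\beta$ onwards gives a condition below $p$ whose restriction to $\beta$ is $r$. So $p\mapsto p\res\beta$ is a projection, and $\p_\beta$ is a regular suborder of $\p_\lambda$. For a generic filter $G$, write $G_\beta=G\cap\p_\beta$.

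For a countable directed set $g\subseteq\p_\lambda$, let $\dom(g)=\bigcup_{p\in g}\dom(p)$. For $\alpha\in\dom(g)$, let $C^{g,\alpha}$ be the entrywise union of the markings $C^{p,\alpha}$, and let $E^{g,\alpha}$ be the union of the sets $E^{p,\alpha}$, over those $p\in g$ with $\alpha\in\dom(p)$.

\begin{lemma}[Lower Bounds]\label{lower}
Let $g\subseteq\p_\lambda$ be non-empty, countable, and directed, and let $\delta=\sup\{\h(p):p\in g\}$. Let $p^*$ have height $\delta$, domain $\dom(g)$, and coordinates $(C^{g,\alpha},E^{g,\alpha})$, and let $\A^{p^*}$ extend $\A^p$ for all $p\in g$. If the supremum is not attained, assume that $\A^{p^*}_\delta$ is a countable set $\B$ which covers each $C^{g,\alpha}$ at $\delta$. Then $p^*$ is a lower bound of $g$.
\end{lemma}

\begin{proof}
We show by induction on $\alpha\le\lambda$ that $p^*\res\alpha$ is a condition below $p\res\alpha$ for all $p\in g$. Only the step from $\alpha\in\dom(g)$ to $\alpha+1$ needs an argument. By the inductive hypothesis, $p^*\res\alpha$ forces that the $\dot p_\alpha$, for $p\in g$ with $\alpha\in\dom(p)$, form a directed subset of the tree $\dot\q_\alpha$, and hence a chain. Their heights have supremum $\delta$, which is attained if it is attained in $g$. Now apply Lemma \ref{unions} (Unions).
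\end{proof}

When the supremum is not attained, we denote this lower bound by $p_{g,\B}$. This applies in particular to an $N$-generic filter $g$, for which $\delta=N\cap\omega_1$ and $\dom(g)=N\cap\lambda$. The point is that $\B$ may be chosen after $g$.

\begin{lemma}[Basic Properties]\label{properties}
\leavevmode
\begin{enumerate}
\item $\p_\lambda$ is countably closed and forces $\Diamond$.
\item For $\alpha<\lambda$, $\p_{\alpha+1}$ is forcing equivalent to $\p_\alpha*\dot\q_\alpha$.
\item For $\alpha<\lambda$, $\p_{\alpha+1}$ adds a sensitive $\A$-covered marking $C^\alpha$ with support included in $Z_\alpha$, and forces that $|X_\alpha|\le\omega_1$.
\item The same parameters define the same poset $\p_\lambda$ in any outer model with no new countable sequences of ordinals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closure follows from Lemma \ref{lower} (Lower Bounds) with $\B=\{C^{g,\alpha}[\delta]:\alpha\in\dom(g)\}$. Now let $\dot A$ name a subset of $\omega_1$ and $\dot D$ a club, and let $g$ be an $N$-generic filter containing a given condition. Add to $\B$ the constant function with value $\dot A[g]$. Then $p_{g,\B}$ forces that $\delta\in\dot D$ and that $\dot A\cap\delta$ is the value of a constant function in $\dot\A_\delta$. So $\Diamond^-$ holds in the extension, and it is equivalent to $\Diamond$ (see \cite[Chapter II, \S7]{kunen}).

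(2) On the dense set of conditions with $\alpha$ in their domain, $p\mapsto(p\res\alpha,\dot p_\alpha)$ preserves and reflects the order. Given $(r,\dot q)\in\p_\alpha*\dot\q_\alpha$, use countable closure to extend $r$ so that it decides the height and marking of $\dot q$, and decides a countable subset of $\mathcal N_\alpha$ which names $E^{\dot q}$. Raise the height of $r$ to at least that of $\dot q$, and extend $\dot q$ trivially to the same height. This shows that the range is dense.

(3) Let $q_\gamma$ be the member of height $\gamma$ of the generic filter on $\q_\alpha$. Let $C^\alpha$ be the entrywise union of the markings $C^{q_\gamma}$, and let $E_\gamma=E^{q_\gamma}$. As no reals are added, $C^\alpha$ is an $\A$-covered marking. Definition \ref{sensitive}(1) holds because $q_\xi\res\gamma=q_\gamma$. Lemma \ref{extension} (Extension) gives Definition \ref{sensitive}(2), and shows that $X_\alpha=\bigcup_\gamma E_\gamma$.

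(4) The two models have the same Borel sets and functions, and the same countable subsets of $\lambda$ and of each $\mathcal N_\alpha$. The requirements on $C^{p,\alpha}$ alone refer only to $\A^p$ and $Z_\alpha$. The remaining clauses of Definition \ref{iteration} say that $\Delta_0$ statements about given names are forced, and this is absolute. So (4) follows by induction on $\lambda$.
\end{proof}

\section{The Iteration Adds No New Cofinal Branches}

We may assume that every $\omega_1$-tree under consideration has underlying set $\omega_1$.

\begin{lemma}[Counting]\label{counting}
Let $\theta<\lambda$, let $\dot S$ be a $\p_\theta$-name for an $\omega_1$-tree, and suppose that $p\in\p_\lambda$ forces that $\dot b$ is a cofinal branch of $\dot S$. Let $N$ be suitable and $\delta=N\cap\omega_1$. Let $\mathcal G$ be a family of $N$-generic filters on $\p_\lambda$ which contain $p$ and have the same intersection with $\p_\theta$. Suppose that one countable set $\B$ covers $C^{g,\alpha}$ at $\delta$ for all $g\in\mathcal G$ and $\alpha\in N\cap\lambda$. Then $\{\dot b[g]:g\in\mathcal G\}$ is countable.
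\end{lemma}

\begin{proof}
The conditions $p_{g,\B}$, for $g\in\mathcal G$, all have the same restriction to $\theta$. Let $G_\theta$ be a generic filter containing this restriction, and let $S=\dot S^{G_\theta}$. Then $N[G_\theta]\cap\omega_1=\delta$, so by elementarity $\delta$ is the set of nodes of $S$ of height less than $\delta$.

For each $g\in\mathcal G$, the filter $G_\theta$ extends to a generic filter on $\p_\lambda$ containing $p_{g,\B}$, and this condition forces that $\dot b\cap\delta=\dot b[g]$. So $\dot b[g]$ is the set of predecessors of a node on level $\delta$ of $S$. That level is countable. Hence $\{\dot b[g]:g\in\mathcal G\}$ is countable in $V[G_\theta]$, and therefore in $V$.
\end{proof}

\begin{proposition}[Successor Stages]\label{successor}
Suppose that $\p_\alpha$ forces $\dot X_\alpha=2^{\omega_1}$. If $S\in V[G_\alpha]$ is an $\omega_1$-tree, then every cofinal branch of $S$ in $V[G_{\alpha+1}]$ is in $V[G_\alpha]$.
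\end{proposition}

\begin{proof}
Suppose that $p\in\p_{\alpha+1}$, with $\alpha\in\dom(p)$, forces that $\dot b$ is a cofinal branch of $\dot S$ outside $V[\dot G_\alpha]$. Let $N$ be suitable and $\delta=N\cap\omega_1$. Choose an $N$-generic filter $g$ on $\p_\alpha$ containing $p\res\alpha$, and a generic filter $G_\alpha$ containing a lower bound of $g$. Then $N[G_\alpha]$ is suitable in $V[G_\alpha]$, $N[G_\alpha]\cap V=N$, and $G_\alpha\cap N=g$.

In $V[G_\alpha]$, regard $\dot b$ as a $\q_\alpha$-name. Apply Proposition \ref{perfect prop} (Perfect Sets of Generic Filters) to $N[G_\alpha]$ and the value of $\dot p_\alpha$, obtaining filters $h_f$ and a countable set $\B$. By Lemma \ref{properties}(2), $g*h_f$ corresponds to an $N$-generic filter $g_f$ on $\p_{\alpha+1}$ containing $p$, with
$$g_f\cap\p_\alpha=g,\qquad C^{g_f,\alpha}=C^{h_f},\qquad \dot b[g_f]=\dot b[h_f].$$
Since $\p_\alpha$ is countably closed, $\B$ and each $g_f$ belong to $V$.

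In $V$, let $\mathcal G$ be the set of all $N$-generic filters $g'$ on $\p_{\alpha+1}$ such that $p\in g'$, $g'\cap\p_\alpha=g$, and $\B$ covers $C^{g',\alpha}$ at $\delta$. Each $g_f$ is in $\mathcal G$, so $\{\dot b[g']:g'\in\mathcal G\}$ is uncountable. This contradicts Lemma \ref{counting} (Counting), applied with $\theta=\alpha$ and the countable set $\B\cup\{C^{g,\beta}[\delta]:\beta\in N\cap\alpha\}$.
\end{proof}

The limit case holds for any choice of the parameters.

\begin{proposition}[Limit Stages]\label{limit}
Let $\lambda$ be a limit ordinal and $\theta<\lambda$. If $S\in V[G_\theta]$ is an $\omega_1$-tree, then every cofinal branch of $S$ in $V[G_\lambda]$ is in $V[G_\beta]$ for some $\beta<\lambda$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces that $\dot b$ is a counterexample. Let $N$ be suitable and $\delta=N\cap\omega_1$. Choose ordinals $\theta=\beta_0<\beta_1<\cdots$ in $N$ which are cofinal in $N\cap\lambda$. Enumerate the dense open subsets of $\p_\lambda$ in $N$ as $\langle D_n:n<\omega\rangle$.

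For $t\in 2^n$ we define an $N$-generic filter $g_t$ and a condition $p_t\in g_t\cap D_n$ below $p$. Choose $g_\emptyset$ and $p_\emptyset$ arbitrarily. Given $g_t$ and $p_t$, let $g_{t^\frown0}=g_t$. By Lemma \ref{variation} (Variation), there is an $N$-generic filter $g_{t^\frown1}$ containing $p_t$ such that
$$g_{t^\frown1}\cap\p_{\beta_n}=g_t\cap\p_{\beta_n}\quad\text{and}\quad\dot b[g_{t^\frown1}]\neq\dot b[g_t].$$
Choose conditions $p_{t^\frown j}\in g_{t^\frown j}\cap D_{n+1}$ below $p_t$, for $j<2$, which decide $\zeta\in\dot b$ in opposite ways for some $\zeta<\delta$.

For $f\in 2^\omega$, let $g_f$ be the $N$-generic filter generated by $\{p_{f\res n}:n<\omega\}$. The sets $\dot b[g_f]$ are pairwise distinct. For $m\ge n$ we have $p_{f\res m}\res\beta_n\in g_{f\res n}$, and so $g_f\cap\p_{\beta_n}=g_{f\res n}\cap\p_{\beta_n}$. In particular, all of the $g_f$ have the same intersection with $\p_\theta$, and $C^{g_f,\alpha}=C^{g_{f\res n},\alpha}$ for $\alpha\in N\cap\beta_n$. Hence the countable set
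$$\{C^{g_t,\alpha}[\delta]:t\in 2^{<\omega},\ \alpha\in N\cap\lambda\}$$
covers every $C^{g_f,\alpha}$ at $\delta$. This contradicts Lemma \ref{counting} (Counting).
\end{proof}

\section{The Main Result}

Let $\ka$ and $T$ be as in the Main Theorem. Forcing with $\add(\omega_1,1)$ keeps $\ka$ inaccessible and $T$ free, so we may assume \textsf{CH}.

For $\theta\le\ka$, let $\HH_\theta$ be the automorphism forcing of \cite[Definition 5.2]{KS} with index set $\theta$. A condition is a countable partial function on $\theta$ whose values are automorphisms of one and the same initial segment $T\res(\gamma+1)$. Conditions are ordered by enlarging the domain and extending the values. Let $\HH=\HH_\ka$. For a generic filter $H$ on $\HH$, let $H_\theta=H\cap\HH_\theta$, and let $f_\alpha$ be the union of the values at $\alpha$ of the conditions in $H$. We use the following results, which do not require $\ka$ to be inaccessible.

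\begin{thm}[Krueger and Stejskalov\'a {\cite[Sections 7 and 9, and Theorem 10.1]{KS}}]\label{KS}
Assume \textsf{CH}, and let $T$ be a normal infinitely splitting free Suslin tree.
\begin{enumerate}
\item Each $\HH_\theta$ is a regular suborder of $\HH$. The poset $\HH$ is $\omega_2$-c.c., adds no countable sequences of ordinals, and keeps $T$ Suslin.
\item The maps $f_\alpha$, for $\alpha<\ka$, are pairwise almost disjoint automorphisms of $T$.
\item If $\theta<\ka$ and $S\in V[H_\theta]$ is an $\omega_1$-tree, then every cofinal branch of $S$ in $V[H]$ is in $V[H_\theta]$.
\end{enumerate}
\end{thm}

We need part (3) in a slightly more general form. The proof uses Laver's termspace forcing (see \cite{cummings}).

\begin{lemma}[Branches After Closed Forcing]\label{term}
Let $\theta<\ka$, let $\R$ be a countably closed poset in $V[H_\theta]$, and let $K$ be generic on $\R$ over $V[H]$. If $S\in V[H_\theta][K]$ is an $\omega_1$-tree, then every cofinal branch of $S$ in $V[H][K]$ is in $V[H_\theta][K]$.
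\end{lemma}

\begin{proof}
Suppose that $r\in\R$ forces the contrary over $V[H]$. Fix an $\HH_\theta$-name $\dot\R$ for $\R$ which is forced to be countably closed. Let $\mathbb T\in V$ be the poset of $\HH_\theta$-names for members of $\dot\R$, where one name is below another if this is forced by every condition. Then $\mathbb T$ is countably closed in $V$, and evaluation by $H_\theta$ is a projection from $\mathbb T$ to $\R$. Let $J$ be generic on $\mathbb T$ over $V[H]$, containing a name for $r$. It induces a filter $K\in V[H_\theta][J]$ which contains $r$ and is generic on $\R$ over $V[H]$. Let $S$ and $b$ be a counterexample for this $K$.

In $V[J]$, \textsf{CH} holds, $T$ is free, and the definition of $\HH$ gives the same poset. Also $H$ is generic over $V[J]$. By Theorem \ref{KS}(3) in $V[J]$, we have $b\in V[J][H_\theta]$.

Since $b\in V[H][K]$, it has a name $\dot b\in V[H_\theta][K]$ for the quotient $\HH/H_\theta$. The filter $H$ is generic on this quotient over $V[J][H_\theta]$, so some $h\in H$ forces $\dot b=\check b$ over that model. Then $b=\{\zeta:h\Vdash\zeta\in\dot b\}$, and this set is in $V[H_\theta][K]$, a contradiction.
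\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $H$ be generic on $\HH$. Fix a bijection from $T\times T$ to $\omega_1$ in $V$, and let $Z_\alpha$ be the image of the graph of $f_\alpha$. These sets are uncountable and have pairwise countable intersections, and $Z_\alpha\in V[H_{\alpha+1}]$.

In $V[H]$, define the iteration $\langle\p_\alpha:\alpha\le\ka\rangle$ of Definition \ref{iteration} using the sets $Z_\alpha$. Let $\mathcal N_\alpha$ be the set of those nice $\p_\alpha$-names for elements of $2^{\omega_1}$ which belong to $V[H_{\alpha+1}]$. By induction and Lemma \ref{properties}(4), this recursion can be carried out up to $\p_\alpha$ inside $V[H_\alpha]$. In particular, $\p_\alpha$ is a countably closed poset of $V[H_\alpha]$. For $\alpha<\ka$, the cardinal $\ka$ is inaccessible in $V[H_\alpha]$, and it follows by induction that $|\p_\alpha|<\ka$ there.

Let $G$ be generic on $\p_\ka$ over $V[H]$, and let $V^*=V[H][G]$. Note that
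$$X_\alpha=2^{\omega_1}\cap V[H_{\alpha+1}][G_\alpha].$$

\bigskip

\textbf{Claim 1:} $\p_\ka$ is $\ka$-c.c.\ in $V[H]$, and every subset of $\omega_1$ in $V^*$ belongs to $V[H_\theta][G_\theta]$ for some $\theta<\ka$.

\emph{Proof:} Let $\langle p_\xi:\xi<\ka\rangle$ be a sequence of conditions. If $\xi$ has cofinality $\omega_1$, then $p_\xi\res\xi\in\p_\beta$ for some $\beta<\xi$. By Fodor's lemma and the bound $|\p_\beta|<\ka$, the value $p_\xi\res\xi$ is constant on a stationary set. Choose $\xi<\eta$ in this set with $\dom(p_\xi)\subseteq\eta$. Then $p_\xi\le p_\eta\res\eta$ in $\p_\eta$, so $p_\xi$ and $p_\eta$ are compatible.

Consequently, a nice $\p_\ka$-name for a subset of $\omega_1$ is a $\p_\beta$-name for some $\beta<\ka$. Over $V[H_\beta]$ it is coded by a bounded subset of $\ka$. Since $\HH$ is $\omega_2$-c.c.\ and has countable supports, this name lies in $V[H_\theta]$ for some $\theta$ with $\beta\le\theta<\ka$. This proves Claim 1.

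\bigskip

\textbf{Claim 2:} If $\theta<\ka$ and $S\in V[H_\theta][G_\theta]$ is an $\omega_1$-tree, then every cofinal branch of $S$ in $V^*$ is in $V[H_\theta][G_\theta]$.

\emph{Proof:} Let $b$ be such a branch. By Claim 1, there is a least $\lambda$ with $\theta\le\lambda<\ka$ such that $b\in V[H][G_\lambda]$. Lemma \ref{term} (Branches After Closed Forcing) shows that $b\in V[H_\lambda][G_\lambda]$. So it suffices to prove that $\lambda=\theta$. Suppose that $\lambda>\theta$.

If $\lambda$ is a limit ordinal, then Proposition \ref{limit} (Limit Stages), applied in $V[H]$, contradicts the minimality of $\lambda$. Suppose that $\lambda=\alpha+1$. In $V[H_{\alpha+1}]$, the set $\mathcal N_\alpha$ contains all nice $\p_\alpha$-names for elements of $2^{\omega_1}$. So Proposition \ref{successor} (Successor Stages) applies in that model, and gives $b\in V[H_{\alpha+1}][G_\alpha]$. This again contradicts minimality, and proves Claim 2.

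\bigskip

We now verify the four clauses of the theorem.

(1) Neither forcing adds countable sequences of ordinals, and both preserve cardinals from $\ka$ onwards. The set $X_\alpha$ contains $Z_\beta$ for all $\beta\le\alpha$, and by Lemma \ref{properties}(3) it has size $\omega_1$ in $V^*$. So $\ka=\omega_2$. Each model $V[H_\theta][G_\theta]$ is an extension of $V$ by a forcing of size less than $\ka$, and so has fewer than $\ka$ subsets of $\omega_1$. By Claim 1, $2^{\omega_1}=\ka$ in $V^*$. Lemma \ref{properties}(1) gives $\Diamond$, and hence \textsf{CH}. Both $\HH$ and $\p_\ka$ have size $\ka$, so $2^\nu$ is unchanged for $\nu\ge\ka$.

(2) This follows from Theorem \ref{KS}, since $\p_\ka$ is countably closed in $V[H]$.

(3) By Claim 1, any $\omega_1$-tree of $V^*$ is isomorphic to one in some $V[H_\theta][G_\theta]$. By Claim 2, all cofinal branches of the latter tree are in that model. So there are fewer than $\ka=\omega_2$ of them.

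(4) By Lemma \ref{properties}(3), the generic catalogue and the markings $C^\alpha$, for $\alpha<\ka$, satisfy the hypothesis of Proposition \ref{outer} in $V^*$. This gives one direction. Conversely, let $W$ be an outer model of $V^*$ with the same subsets of $\omega_1$. Any $\omega_1$-tree of $W$ is isomorphic to an $\omega_1$-tree of $V^*$, and that tree has the same cofinal branches in both models. By (3), it is not a Kurepa tree.
\end{proof}

\begin{remark}\label{without T}
\normalfont
Clauses (1), (3), and (4) can be proved without $T$ and without Theorem \ref{KS}. Take $\HH_\theta=\add(\omega_1,\theta)$. Let $Z_\alpha$ be the image of the set of proper initial segments of the $\alpha$-th generic function under a fixed bijection from $2^{<\omega_1}$ to $\omega_1$. Then Lemma \ref{term} holds because $\HH/H_\theta$ is countably closed in $V[H_\theta][K]$, and the rest of the proof is unchanged.
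\end{remark}

It remains to derive the corollary stated in the introduction, which in particular solves Problem 1.

\begin{corollary}[Small and c.c.c.\ Forcings]
Relative to an inaccessible cardinal, it is consistent with $\textsf{GCH}+\Diamond$ that there is no Kurepa tree, while a Kurepa tree is added by every atomless c.c.c.\ forcing and by every atomless $\omega_1$-preserving forcing of size at most $\omega_1$.
\end{corollary}

\begin{proof}
Construct $V^*$ over $L$, as in Remark \ref{without T}. The forcings in question preserve $\omega_1$ and $\omega_2$, so by clause (4) it is enough to check that they add subsets of $\omega_1$. For an atomless forcing of size at most $\omega_1$, the generic filter codes such a set.

Now let $\mathbb B$ be an atomless c.c.c.\ complete Boolean algebra. It suffices to consider a condition below which no reals are added. By the chain condition, $\mathbb B$ is countably distributive below this condition. So below it we can build maximal antichains $A_\xi$, for $\xi<\omega_1$, each of which strictly refines all of the earlier ones. Their union has size $\omega_1$. The generic filter meets this union in a strictly decreasing $\omega_1$-sequence. By the chain condition, that sequence is not in $V^*$, and so it codes a new subset of $\omega_1$.
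\end{proof}

\end{document}
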